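\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\rk}{rk}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Random margins and rate-optimal ERMs]{Shattering with random margins and the rate optimality of global empirical risk minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

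\begin{abstract}
When the entropy integral diverges, metric entropy determines neither the size of the empirical process nor the rate of the global empirical risk minimizer (ERM). Han showed that ERMs over classes of sets are still rate optimal under a bracketing condition. We replace this sufficient condition by a necessary and sufficient one.

The paper is built around a new maximal inequality: the Gaussian width of a subset of $\R^n$ is at most a constant times the integral of its expected shattering dimension, computed with independent Rayleigh margins. It contains both the Rudelson--Vershynin bound for Gaussian processes and the bracketing maximal inequality, and it gives a distribution dependent bound, free of logarithms, for every function class. It also shows that a bounded class in the non-Donsker regime can attain the Sudakov rate only if it has a set structure, in a precise sense. For every class of sets, every design law and every $\beta\in(0,1)$, we prove that the ERM has risk $O(n^{\beta-1})$, in and out of sample, if and only if the largest shattered subset of the sample has expected size $O(n^\beta)$.
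\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$, and suppose that $Y_i=f_0(X_i)+\xi_i$ is observed, with Gaussian errors and with $f_0$ in a uniformly bounded class $\F$. If the $L_2(P)$ entropy of $\F$, with and without bracketing, has order $\varepsilon^{-2\alpha}$, the minimax squared error has order $n^{-1/(1+\alpha)}$. Least squares over all of $\F$ reaches this rate when $\alpha<1$. Birg\'e and Massart \cite{BM} showed that it can fail to do so when $\alpha>1$. The reason lies in the empirical process $\G_n=\sqrt n(\Prob_n-P)$, for which entropy gives only
\begin{equation}\label{eq:gap}
n^{\frac{\alpha-1}{2(\alpha+1)}}\lesssim\E\sup_{f\in\F}|\G_n(f)|\lesssim n^{\frac{\alpha-1}{2\alpha}}.
\end{equation}
Han \cite{Han} proved that the left side, the Sudakov rate, is the true order under an $L_1$ bracketing condition. As a result, the global ERM over a class of sets is rate optimal whenever its bracketing entropy has the same polynomial order as its metric entropy.

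This leaves two questions. Exactly which classes of sets have a rate-optimal ERM? And is a set structure the only way for a function class to reach the left side of \eqref{eq:gap}? Neither standard tool can answer them. Bracketing numbers may grow arbitrarily fast even for classes of VC dimension two \cite{vH}. The distribution-free VC dimension, on the other hand, is infinite for every class of sets whose entropy grows polynomially.

Our main inequality contains both tools. For $T\subset\R^n$, let $\vc(T,a)$ be the largest number of coordinates that $T$ shatters with margin $a_i$ at coordinate $i$. Let $\tau_1,\dots,\tau_n$ be independent with $\Prob(\tau_i>x)=e^{-x^2}$, and let $g_1,\dots,g_n$ be independent standard normal variables. Theorem \ref{thm:main} states that
\begin{equation}\label{eq:intro1}
\E\sup_{f\in T}\sum_{i=1}^ng_if_i\lesssim\int_0^\infty\E\vc(T,\delta\tau)\dd\delta .
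\end{equation}
Now let $v(m,t)$ be the expected size of the largest subset of $m$ sample points that $\F$ shatters with margin $t$. From \eqref{eq:intro1} we obtain, for every $\F$ and $P$,
\begin{equation}\label{eq:intro2}
\sup_{t>0}t\,v(n,t)\le\E\sup_{f\in\F}\sum_{i=1}^n\epsilon_if(X_i)\lesssim\sqrt n\sum_{m=1}^nm^{-3/2}\int_0^\infty v(m,t)\dd t .
\end{equation}
When the integral grows like $m^\beta$ with $\beta>1/2$, the sum is governed by its last terms, and the upper bound is of order $\int_0^\infty v(n,t)\dd t$.

The two questions have the following answers, with $\beta=\alpha/(1+\alpha)$.
\begin{enumerate}
\item The ERM over a class of sets with $L_1(P)$ entropy of order $\varepsilon^{-\alpha}$ is rate optimal, in and out of sample, if and only if the largest shattered subset of the sample has expected size $O(n^\beta)$. A corresponding equivalence holds with no entropy assumption (Theorem \ref{thm:erm} and Corollary \ref{cor:opt}).
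\item If $\alpha>1$ and a bounded class attains the left side of \eqref{eq:gap}, then $v(n,t_0)\asymp n^\beta$ for a \emph{fixed} margin $t_0$ (Theorem \ref{thm:structure}). A Boolean cube of sample points then accounts for the full order of the empirical process.
\end{enumerate}

\subsection{Related works}

Bounds for non-Donsker classes of sets under bracketing go back to Dudley \cite{Dud}. The logarithmic factors were removed in \cite{Han}, and for convex sets in \cite{KDR}. Zhivotovskiy and Hanneke \cite{ZH} analysed ERM under bounded noise through a distribution-free local empirical entropy. Kur and Rakhlin \cite{KR} gave lower bounds for ERM over convex function classes. We know of no earlier necessary and sufficient condition for the rate of ERM over an arbitrary class of sets at a fixed design law.

For sets, the qualitative role of shattered subsets of the sample is classical. Size $o(n)$ characterizes the Glivenko--Cantelli property \cite{VC,Ste}, and size $o(\sqrt n)$ characterizes the Donsker property of a pregaussian class \cite{GZ,Tal88}. Talagrand \cite{Tal88} also compares several measures of the size of a class of sets and treats rates in the law of large numbers. The asymptotic Corollary \ref{cor:sets} belongs to that circle of results, and we claim no priority for it. Our contributions are the finite sample inequalities, the results for function classes, and the characterization for ERM.

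For function classes, the sharp distribution-free bound is due to Rudelson and Vershynin \cite{RV}, following \cite{Tal03,MV}. Recent distribution-free results include \cite{AHMW,Zou}. We take from \cite{MV} the idea of counting shattered sets together with their levels, which extends an argument of Pajor \cite{Paj}, and from \cite{RV} the idea of working one scale at a time. Vectors with undefined entries are the partial concepts of \cite{AHHM}. Writing a log-partition function as an integral of occupancies is standard for the hard-core model (see \cite{DJPR}), and a related computation with the worst-case VC dimension appears in \cite{SST}. The new ingredient in the proof of \eqref{eq:intro1} is a Poisson process of levels with intensity proportional to $|h|\dd h$.

\subsection{Organization}

Section \ref{sec:ep} states the results on empirical processes and Section \ref{sec:erm} those on ERMs. They are proved in Sections \ref{sec:pf1} and \ref{sec:pf2}. The Appendix lists the standard facts that we use.

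\subsection{Notation}

The variables $\epsilon_i$ are random signs, and $g_i,\tau_i$ are as above. These are all independent of one another and of the data. Logarithms are natural, and $[n]=\{1,\dots,n\}$. We write $\mathcal N$ for covering numbers and $\mathcal N_{[\,]}(\varepsilon,\cdot,\cdot)$ for the least number of brackets of size at most $\varepsilon$ in a cover. The relation $a\lesssim b$ means $a\le Kb$, and $\asymp$ denotes two-sided bounds (for large $n$ when applied to sequences). The constant $K$ is absolute in Theorems \ref{thm:main}, \ref{thm:fun} and \ref{thm:sets} and in Corollary \ref{cor:classical}. Elsewhere it may depend on the noise law and on the exponents and constants in the hypotheses, but never on $n$.

\section{Empirical processes and shattering}\label{sec:ep}

\subsection{Setup and assumptions}

All classes are nonempty and, for measurability, countable. Let $T\subset\R^n$ and $a\in(0,\infty)^n$. A set $S\subset[n]$ is \emph{$a$-shattered} by $T$ if there are levels $(h_i)_{i\in S}$ such that, for each $e\in\{-1,1\}^S$, some $f\in T$ satisfies
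\[
e_i(f_i-h_i)\ge a_i\qquad\text{for all }i\in S .
\]
The largest size of such a set is $\vc(T,a)$. A scalar margin $t$ stands for $(t,\dots,t)$.

For a class $\F$ of $P$-integrable functions, put $\F_n=\{(f(X_i))_{i\le n}:f\in\F\}$ and
\[
v(n,t)=\E\vc(\F_n,t),\qquad w(n)=\int_0^\infty v(n,t)\dd t,\qquad R(n)=\E\sup_{f\in\F}\sum_{i=1}^n\epsilon_if(X_i).
\]
By \eqref{eq:sym}, bounds on $R(n)/\sqrt n$ translate into bounds on the empirical process.

A class of sets $\CC$ is identified with its indicators. Let $V_n$ be the size of the largest subset of $\{X_1,\dots,X_n\}$ shattered by $\CC$, and let $\Delta_n$ be the number of traces of $\CC$ on the sample. Put
\[
v(n)=\E V_n,\qquad H(n)=\E\log\Delta_n .
\]
In this case $v(n,t)=v(n)\one_{t\le1/2}$. For convex sets, $V_n$ is the size of the largest subset in convex position. For the upper sets of a partial order, it is the size of the largest antichain.

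\subsection{Upper and lower bounds}

\begin{theorem}\label{thm:main}
For every countable $T\subset\R^n$,
\[
\E\sup_{f\in T}\sum_{i=1}^ng_if_i\lesssim\int_0^\infty\E\vc(T,\delta\tau)\dd\delta .
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:pfmain}.
\end{proof}

The randomness of the margins is essential. For $T=\{\pm(1,\dots,1)\}$, constant margins would make the integral equal to $1$. With Rayleigh margins it is $\E\max_i\tau_i^{-1}\asymp\sqrt n$, which is the correct order.

\begin{theorem}\label{thm:fun}
For every $\F$, $P$ and $n$,
\[
\sup_{t>0}t\,v(n,t)\le R(n)\lesssim\E\sup_{f\in\F}\sum_{i=1}^ng_if(X_i)\lesssim\sqrt n\sum_{m=1}^n\frac{w(m)}{m^{3/2}} .
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:pffun}.
\end{proof}

The next corollary recovers three known bounds. The first is from \cite{RV}. The second is the maximal inequality behind Ossiander's theorem \cite{Oss}; see \cite[Theorem 2.14.2]{VW}. The third is the non-Donsker bound of \cite{Han}.

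\begin{corollary}\label{cor:classical}
\begin{enumerate}
\item If $\F$ shatters at most $D(t)$ points of its domain with margin $t$, then $R(n)\lesssim\sqrt n\int_0^\infty\sqrt{D(t)}\dd t$.
\item If $\F$ has an envelope $F\in L_2(P)$, then
\[
R(n)\lesssim\sqrt n\int_0^{\|F\|_{L_2(P)}}\sqrt{1+\log\mathcal N_{[\,]}(\varepsilon,\F,L_2(P))}\dd\varepsilon .
\]
\item For all $\varepsilon,t>0$, we have $v(n,t)\lesssim\log\mathcal N_{[\,]}(\varepsilon,\F,L_1(P))+n\varepsilon/t$. Hence, if $|f|\le1$ on $\F$ and this entropy is $O(\varepsilon^{-\alpha})$, then $w(n)=O(n^{\alpha/(1+\alpha)})$. If also $\alpha>1$, then $R(n)=O(n^{\alpha/(1+\alpha)})$.
\end{enumerate}
\end{corollary}
\begin{proof}
See Section \ref{sec:pfclassical}.
\end{proof}

We now show that the Sudakov rate forces a set structure.

\begin{theorem}\label{thm:structure}
Let $\alpha>1$ and $\beta=\alpha/(1+\alpha)$. Suppose that $|f|\le1$ on $\F$ and that, for all small $\varepsilon$, the class $\F$ contains at least $\exp(L^{-1}\varepsilon^{-2\alpha})$ functions at mutual $L_2(P)$ distance at least $\varepsilon$.
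\begin{enumerate}
\item If $\E\sup_{\F}|\G_n|\lesssim n^{\frac{\alpha-1}{2(\alpha+1)}}$, then $v(n,t_0)\asymp n^\beta$ for some $t_0>0$ that does not depend on $n$.
\item If $w(n)\lesssim n^\beta$, then $\E\sup_{\F}|\G_n|\asymp n^{\frac{\alpha-1}{2(\alpha+1)}}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:pfstructure}.
\end{proof}

\begin{remark}[Sharpness for function classes]\label{rmk:sharp}
Let $|f|\le1$ on $\F$, and suppose that $\sup_tt\,v(n,t)\asymp n^\beta$ with $1/2<\beta<1$. Since $v(n,t)\le n$, Theorem \ref{thm:fun} gives $n^\beta\lesssim R(n)\lesssim n^\beta\log n$. Both ends occur, for two classes whose functions $v(n,t)$ agree up to constants (Section \ref{sec:example}). So for real-valued classes the order of $v(n,t)$ cannot locate $R(n)$ more precisely.
\end{remark}

For sets there is no such gap. Let $D_n=n\sup_{C\in\CC}|\Prob_n(C)-P(C)|$.

\begin{theorem}\label{thm:sets}
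For every $\CC$, $P$ and $n$,
\begin{gather}
v(n)\log2\le H(n)\le\sum_{m=1}^n\frac{v(m)}m,\label{eq:sauer}\\
\frac{v(n)}4-\frac{\sqrt n}2\le\E D_n\lesssim\sqrt n\Big(1+\sum_{m=1}^n\frac{v(m)}{m^{3/2}}\Big).\label{eq:disc}
\end{gather}
\end{theorem}

\begin{corollary}\label{cor:sets}
Let $1/2<\beta\le1$. Then $\E D_n$ is $O(n^\beta)$, is $o(n^\beta)$, or has exact order $n^\beta$, if and only if the same holds for $v(n)$.
\end{corollary}
\begin{proof}
Both results are proved in Section \ref{sec:pfsets}.
\end{proof}

\begin{remark}[Comparison with the Sauer--Shelah lemma]
If $\CC$ has VC dimension $d\le n$, the sum in \eqref{eq:sauer} is at most $d\log(en/d)$, which is the classical bound with its usual constant. If instead $v(n)\asymp n^\beta$ with $0<\beta<1$, the classical lemma applied to the sample gives $H(n)\lesssim n^\beta\log n$, whereas \eqref{eq:sauer} gives $H(n)\asymp n^\beta$. The equivalences in the next section depend on removing this logarithm.
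\end{remark}

\section{Rate-optimal global ERMs}\label{sec:erm}

\subsection{Image and edge estimation}

Let $C_0\in\CC$ be unknown. We consider two models, each with noise independent of the design.
\begin{itemize}
\item \emph{Image model:} $Y_i=\one_{C_0}(X_i)+\xi_i$, with $\xi_i$ i.i.d.\ $N(0,\sigma^2)$ and $\sigma>0$.
\item \emph{Edge model:} $Y_i\in\{0,1\}$ is obtained by flipping $\one_{C_0}(X_i)$, independently for each $i$, with a fixed probability in $(0,1/2)$.
\end{itemize}
Let $\widehat C_n$ be any measurable choice of minimizer of $\sum_i(Y_i-\one_C(X_i))^2$ over $\CC$. We measure its error both at a new point and at the sample points:
\[
r_n=\sup_{C_0\in\CC}\E_{C_0}\big[P(\widehat C_n\triangle C_0)+\Prob_n(\widehat C_n\triangle C_0)\big].
\]

\begin{theorem}\label{thm:erm}
In either model, for every $\CC$ and $P$,
\begin{equation}\label{eq:risk}
r_n\lesssim\frac{H(n)}n\le\frac1n\sum_{m=1}^n\frac{v(m)}m .
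\end{equation}
For each $\beta\in(0,1)$, the following are equivalent:
\begin{enumerate}
\item $r_n=O(n^{\beta-1})$;
\item $v(n)=O(n^\beta)$;
\item $H(n)=O(n^\beta)$.
\end{enumerate}
If $\beta>1/2$, they are also equivalent to $\E\sup_{\CC}|\G_n|=O(n^{\beta-1/2})$.
\end{theorem}

\begin{corollary}\label{cor:opt}
Suppose that $\log\mathcal N(\varepsilon,\CC,L_1(P))\asymp\varepsilon^{-\alpha}$ as $\varepsilon\to0$, for some $\alpha>0$. Then the minimax risk for the above loss has order $n^{-1/(1+\alpha)}$. The global ERM attains this order if and only if $v(n)=O(n^{\alpha/(1+\alpha)})$.
\end{corollary}
\begin{proof}
Both results are proved in Section \ref{sec:pf2}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The criterion does not involve the noise level or the rule for breaking ties. If one minimizer is rate optimal at one noise level, then all minimizers are rate optimal at every noise level, in both models.
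\item By Corollary \ref{cor:classical}(3), the bracketing condition of \cite{Han} implies the criterion. The converse is false. By \cite[Proposition 1.7]{vH}, there are countable classes of VC dimension two whose bracketing numbers grow arbitrarily fast. Place one on a disjoint space of mass $1/2$, and take unions of its members with those of $\CC$. This preserves both the order of the metric entropy and the criterion.
\item The in-sample term is needed only for the implication (1)$\Rightarrow$(2). To see why it is there, ignore countability and add to $\CC$ all finite modifications of its members. For nonatomic $P$ this makes $v(n)=n$, although some minimizer has the same population error as before.
\end{enumerate}
\end{remark}

\subsection{Binary classification}

Fix $\mu\in(0,1)$. Consider all laws of $(X,Y)$ with $X\sim P$ and $Y\in\{0,1\}$ for which $|2\E[Y|X]-1|\ge\mu$ and the Bayes set $C_0$ belongs to $\CC$. The estimator $\widehat C_n$ now minimizes the training error, and its excess risk is at most $P(\widehat C_n\triangle C_0)$.

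\begin{corollary}\label{cor:class}
Theorem \ref{thm:erm} remains true when $r_n$ is the supremum over these laws.
\end{corollary}
\begin{proof}
See Section \ref{sec:pf2}.
\end{proof}

\subsection{Regression and isotonic regression}

\begin{corollary}\label{cor:reg}
Let $Y_i=f_0(X_i)+\sigma g_i$ with $f_0\in\F$, and let $\widehat f_n$ be a least squares estimator over $\F$. Then
\[
\E\,\Prob_n(\widehat f_n-f_0)^2\lesssim\frac\sigma{\sqrt n}\sum_{m=1}^n\frac{w(m)}{m^{3/2}} .
\]
\end{corollary}
\begin{proof}
By optimality, $n\Prob_n(\widehat f_n-f_0)^2\le2\sigma\sum_ig_i(\widehat f_n-f_0)(X_i)$. Apply Theorem \ref{thm:fun}.
\end{proof}

Only the Gaussian width enters this proof, so $w$ may be computed for any class whose convex hull contains $\F$ on the sample. Monotone functions with values in $[0,1]$ are averages of indicators of upper sets. Thus, on any partially ordered space and for any design, least squares over these functions has in-sample risk $O(n^{\beta-1})$ whenever the largest antichain in the sample has expected size $O(n^\beta)$ with $\beta>1/2$.

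\section{Proofs for Section \ref{sec:ep}}\label{sec:pf1}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

We encode a local packing of $T$ by the positions of its members relative to a random collection of levels. Lemma \ref{lem:partial} will show that many sets of levels are shattered. Lemma \ref{lem:hardcore} will bound their number by the shattering dimension of thinned collections.

\begin{lemma}\label{lem:partial}
Let $A$ and $E$ be finite sets, with $A$ nonempty, and let $b_f\in\{0,1,*\}^E$ for $f\in A$. Suppose that for all $f\ne f'$ there is $e\in E$ with $\{b_f(e),b_{f'}(e)\}=\{0,1\}$. Let $\KK$ be the family of $S\subset E$ such that every vector of $\{0,1\}^S$ is the restriction of some $b_f$. Let $n_1(f)$ and $n_*(f)$ count the entries of $b_f$ equal to $1$ and to $*$. Then, for $0<\pi<1$,
\[
|\KK|\ge\sum_{f\in A}\pi^{n_1(f)}(1-\pi)^{n_*(f)} .
\]
\end{lemma}
\begin{proof}
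Form $J\subset E$ by including each element independently with probability $\pi$. Keep $f$ if all the $1$'s of $b_f$ lie in $J$ and none of its $*$'s do. The sum in the statement is the expected number of kept $f$.

The kept vectors restrict to binary vectors on $J$. These restrictions are distinct, because an element at which two vectors take the values $0$ and $1$ carries a $1$ and so belongs to $J$. By Pajor's lemma, $|\KK|$ is at least the number of kept $f$, whatever $J$ is.
\end{proof}

\begin{lemma}\label{lem:hardcore}
Let $\KK$ be a nonempty family of subsets of a finite set $E$, closed under taking subsets. Put $\rk(B)=\max\{|S|:S\in\KK,\ S\subset B\}$. Let $E_q$ contain each element of $E$ independently with probability $q$. Then
\[
\log|\KK|\le\int_0^1\E\rk(E_q)\frac{\dd q}q .
\]
\end{lemma}
\begin{proof}
Let $Q(q)=\sum_{S\in\KK}q^{|S|}$, and let $S_q$ take the value $S\in\KK$ with probability $q^{|S|}/Q(q)$. Since $Q(0)=1$ and $qQ'(q)/Q(q)=\E|S_q|$, we have $\log|\KK|=\int_0^1\E|S_q|\dd q/q$.

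Because $\KK$ is closed under subsets, the conditional probability of $e\in S_q$ given $S_q\setminus\{e\}$ is either $0$ or $q/(1+q)$. Reveal the elements one at a time. Each then has conditional probability at most $q$ of belonging to $S_q$, so there is a coupling with $S_q\subset E_q$. Under it, $|S_q|\le\rk(E_q)$.
\end{proof}

Define the nonincreasing functions
\[
\kappa(\delta)=\E\vc(T,\delta\tau),\qquad\Lambda(\delta)=\int_\delta^\infty\kappa(u)\frac{\dd u}u .
\]

\begin{proposition}\label{prop:local}
There is an absolute constant $c_0>0$ with the following property. Let $A\subset T$ lie in a Euclidean ball of radius $r$, with $2\le|A|<\infty$ and mutual distances at least $r/2$. Then $N=\log|A|$ satisfies
\[
N\le4\Lambda\big(c_0r/\sqrt N\big).
\]
\end{proposition}
\begin{proof}
Shattering is translation invariant, so we may center the ball at $0$. Set $s^2=96N/r^2$ and $\eta=2^{-14}$. Let $\Pi$ be a Poisson process on $[n]\times\R$ with intensity $s^2|h|\dd h$ on each line $\{i\}\times\R$. Let $E$ be the finite set of its points with $|h|\le2r$. For $f\in A$ and $(i,h)\in E$, define
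\[
b_f(i,h)=\begin{cases}1,&f_i/h\ge1+\eta,\\0,&f_i/h\le1-\eta,\\ *,&\text{otherwise.}\end{cases}
\]
Define $\KK$ as in Lemma \ref{lem:partial}. It contains the empty set and is closed under subsets.

\smallskip\noindent\textbf{(Step 1: lower bound for $|\KK|$).} A level with $b_f(i,h)=1$ lies between $0$ and $f_i$. A level with $b_f(i,h)=*$ lies between $f_i/(1+\eta)$ and $f_i/(1-\eta)$. Since $\sum_if_i^2\le r^2$,
\begin{equation}\label{eq:counts}
\E n_1(f)\le\frac{s^2r^2}2=48N,\qquad
\E n_*(f)\le\frac{s^2r^2}2\cdot\frac{4\eta}{(1-\eta^2)^2}\le288\eta N .
\end{equation}
Let $f\ne f'$. The integral of $|h|$ over an interval of length $u$ is at least $u^2/4$. So the set of $(i,h)$ with $h$ strictly between $f_i$ and $f_i'$ has intensity at least $s^2r^2/16=6N$. Remove the levels at which $b_f$ or $b_{f'}$ would equal $*$. The remaining set has intensity at least $(6-576\eta)N\ge3N$, and $\{b_f,b_{f'}\}=\{0,1\}$ at every point of $\Pi$ in it. Therefore the hypothesis of Lemma \ref{lem:partial} fails with probability at most $\frac12e^{2N}e^{-3N}\le\frac14$.

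When the hypothesis holds, Lemma \ref{lem:partial} with $\pi=499/500$ and the arithmetic--geometric mean inequality give
\[
\log|\KK|\ge N-\frac1{|A|}\sum_{f\in A}\Big(\frac{n_1(f)}{499}+n_*(f)\log500\Big).
\]
When it fails, we still have $\log|\KK|\ge0$. By \eqref{eq:counts},
\begin{equation}\label{eq:Klow}
\E\log|\KK|\ge\Big(\frac34-\frac{48}{499}-288\eta\log500\Big)N\ge\frac N2 .
\end{equation}

\smallskip\noindent\textbf{(Step 2: upper bound for $|\KK|$).} The two binary values of $b_f(i,h)$ correspond, in an order that depends on the sign of $h$, to
\[
f_i\ge h+\eta|h|\qquad\text{and}\qquad f_i\le h-\eta|h| .
\]
A set $S\in\KK$ cannot contain two points $(i,h)$ and $(i,h')$ with $h<h'$, since no $f_i$ is both below $h$ and above $h'$. Thus $S$ gives $|S|$ distinct coordinates that $T$ shatters, with margin $\eta|h|$ at the coordinate of $(i,h)$.

Retain each point of $\Pi$ independently with probability $q$, and let $\rho_i$ be the smallest $|h|$ among the retained points on line $i$. By the previous paragraph, $\rk(E_q)\le\vc(T,\eta\rho)$. The $\rho_i$ are independent with $\Prob(\rho_i>x)=e^{-qs^2x^2}$, so $\rho$ has the law of $\tau/(s\sqrt q)$. Applying Lemma \ref{lem:hardcore} conditionally on $\Pi$, we get
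\[
\E\log|\KK|\le\int_0^1\kappa\Big(\frac\eta{s\sqrt q}\Big)\frac{\dd q}q=2\Lambda(\eta/s).
\]
Together with \eqref{eq:Klow}, this proves the claim with $c_0=\eta/\sqrt{96}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By monotone convergence, we may assume that $2\le|T|<\infty$. Let $r_j=2^{-j}\operatorname{diam}T$ for $j\ge0$. Let $e^{N_j}$ be the largest size of a subset of $T$ that lies in a ball of radius $r_j$ and has mutual distances at least $r_j/2$. A maximal separated set is a cover, so by induction $T$ is covered by $\exp(\sum_{j<k}N_j)$ balls of radius $r_k$. Dudley's bound gives
\begin{equation}\label{eq:chain}
\E\sup_{f\in T}\sum_ig_if_i\lesssim\sum_{k\ge1}r_k\Big(\sum_{j<k}N_j\Big)^{1/2}\le\sum_{j\ge0}r_j\sqrt{N_j}.
\end{equation}
When $N_j>0$, put $\delta_j=c_0r_j/\sqrt{N_j}$. For $\ell\in\mathbb Z$, let $J_\ell=\{j:2^\ell\le\delta_j<2^{\ell+1}\}$. If $J_\ell$ is nonempty with least element $k$, then
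\[
\sum_{j\in J_\ell}r_j\sqrt{N_j}=\sum_{j\in J_\ell}\frac{c_0r_j^2}{\delta_j}\lesssim2^{-\ell}r_k^2\lesssim2^\ell N_k\le4\cdot2^\ell\Lambda(2^\ell),
\]
where the last step is Proposition \ref{prop:local}. Hence \eqref{eq:chain} is at most a constant times
\[
\sum_{\ell\in\mathbb Z}2^\ell\Lambda(2^\ell)\le2\int_0^\infty\Lambda(\delta)\dd\delta=2\int_0^\infty\kappa(\delta)\dd\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:fun}}\label{sec:pffun}

Condition on the sample, and let $S$ be $t$-shattered with levels $h$. Averaging out the signs outside $S$ can only decrease the expected supremum, so
\[
\E_\epsilon\sup_f\sum_{i\le n}\epsilon_if(X_i)\ge\E_\epsilon\sup_f\sum_{i\in S}\epsilon_i\big(f(X_i)-h_i\big)\ge t|S| .
\]
This proves the first inequality. The second is Jensen's inequality applied to $\epsilon_i|g_i|$.

For the third, we may assume $w(1)<\infty$, and we set $w(0)=0$. Subsets of shattered sets are shattered, so $w$ is nondecreasing and subadditive. Let $I_0=\{i:\tau_i>1/2\}$, and let $I_j=\{i:2^{-j-1}<\tau_i\le2^{-j}\}$ for $j\ge1$. These sets are independent of the sample, and $\E|I_j|\le n4^{-j}$. Splitting a shattered set among them gives
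\begin{equation}\label{eq:split}
\int_0^\infty\E\vc(\F_n,\delta\tau)\dd\delta\le\sum_{j\ge0}\int_0^\infty\E v\big(|I_j|,2^{-j-1}\delta\big)\dd\delta=\sum_{j\ge0}2^{j+1}\E w(|I_j|).
\end{equation}
Since $w(k)\le kw(1)$, the terms with $4^j>n$ sum to at most a constant times $\sqrt n\,w(1)$.

For $4^j\le n$, put $m_j=\lceil n4^{-j}\rceil\le2n4^{-j}$. Subadditivity gives $w(k)\le(1+k/m_j)w(m_j)$ for all $k$, and $w(m_j)\le2w(m)$ for $m\ge m_j/2$. Therefore
\[
2^j\E w(|I_j|)\lesssim\sqrt n\,\frac{w(m_j)}{\sqrt{m_j}}\lesssim\sqrt n\sum_{m_j/2\le m\le m_j}\frac{w(m)}{m^{3/2}} .
\]
Each $m$ occurs in at most two of these sums. Insert this in \eqref{eq:split} and apply Theorem \ref{thm:main} to $\F_n$. \qed

\subsection{Proof of Corollary \ref{cor:classical}}\label{sec:pfclassical}

Part (1) follows from Theorem \ref{thm:fun}, because $v(m,t)\le\min\{m,D(t)\}$ and $\sum_m\min\{m,D\}m^{-3/2}\lesssim\sqrt D$.

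For the other parts, cover $\F$ by $M$ brackets with widths $W_1,\dots,W_M$. If $S$ is $a$-shattered by $\F_n$, one bracket contains at least $2^{|S|}/M$ of the witnessing functions. Two witnesses with different signs at $i$ differ by at least $2a_i$ at $X_i$. Hence
\[
\vc(\F_n,a)\le\log_2M+\max_{k\le M}\#\{i:W_k(X_i)\ge2a_i\}.
\]
When $a=t$ or $a=\delta\tau$, each count is binomial, and \eqref{eq:max} yields
\begin{equation}\label{eq:br}
\E\vc(\F_n,a)\lesssim\log M+n\max_k\Prob\big(W_k(X_1)\ge2a_1\big).
\end{equation}
Taking $a=t$ and using Markov's inequality proves the first claim of (3). The choice $\varepsilon=(t/n)^{1/(1+\alpha)}$ then gives $v(n,t)=O((n/t)^{\alpha/(1+\alpha)})$ for $t\le1$, while $v(n,t)=0$ for $t>1$. The rest of (3) follows by integration and Theorem \ref{thm:fun}.

For (2), take $a=\delta\tau$ and note that $\Prob(W(X_1)\ge2\delta\tau_1)\le PW^2/(4\delta^2)$. We may assume $\|F\|_{L_2(P)}>0$. Put
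\[
\varepsilon_k=2^{1-k}\|F\|_{L_2(P)},\qquad L_k=1+\log\mathcal N_{[\,]}(\varepsilon_k,\F,L_2(P)),\qquad\delta_k=\varepsilon_k\sqrt{n/L_k}.
\]
Then $L_0=1$ and $\delta_k\downarrow0$. By \eqref{eq:br}, $\E\vc(\F_n,\delta\tau)\lesssim(L_k-1)+n\varepsilon_k^2/\delta^2$ for every $k$. Use index $0$ on $[\delta_0,\infty)$ and index $k$ on $[\delta_{k+1},\delta_k]$. The integral in Theorem \ref{thm:main} is then at most a constant times
\[
\sqrt n\,\varepsilon_0+\sum_{k\ge0}\Big(L_k\delta_k+\frac{n\varepsilon_k^2}{\delta_{k+1}}\Big)\lesssim\sqrt n\sum_{k\ge0}\varepsilon_k\sqrt{L_k}.
\]
The last sum is at most a constant times the integral in (2). \qed

\subsection{Proof of Theorem \ref{thm:structure}}\label{sec:pfstructure}

Note that $\beta>1/2$ and $\beta-\frac12=\frac{\alpha-1}{2(\alpha+1)}$.

(1) By \eqref{eq:sym} and Theorem \ref{thm:fun},
\begin{equation}\label{eq:weak}
v(m,t)\le R(m)/t\lesssim m^\beta/t\qquad\text{for all }m\text{ and }t.
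\end{equation}
So only the lower bound on $v(n,t_0)$ needs proof. Let $n$ be large, and choose $\varepsilon$ so that $n\varepsilon^2=\varepsilon^{-2\alpha}=n^\beta$. Take an $\varepsilon$-separated set $A\subset\F$ with $|A|=\lfloor\exp(cn^\beta)\rfloor$, where $c=\min\{1/L,1/128\}$.

For distinct $f,f'\in A$, Chernoff's bound for the $[0,1]$-valued variables $(f-f')^2(X_i)/4$ gives
\[
\Prob\Big(\sum_i(f-f')^2(X_i)\le n^\beta/2\Big)\le e^{-n^\beta/32}.
\]
With probability at least $1/2$, none of these events occurs. Sudakov's inequality then gives
\begin{equation}\label{eq:sud}
\E\sup_{f\in A}\sum_ig_if(X_i)\gtrsim n^\beta .
\end{equation}

Let $v_A$ be the function $v$ for the class $A$. It vanishes for $t>1$. Fix $\theta\in(1/(2\beta),1)$. By \eqref{eq:weak},
\[
v_A(m,t)\le\min\{\log_2|A|,\,v(m,t)\}\lesssim n^\beta(m/n)^{\theta\beta}t^{-\theta}.
\]
Apply Theorem \ref{thm:fun} to $A$, and let $t_0\in(0,1)$. Use the last bound where $m\le t_0n$ or $t\le t_0$, and use $v_A(m,t)\le v(n,t_0)$ elsewhere. With \eqref{eq:sud}, this gives
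\[
n^\beta\lesssim\big(t_0^{\theta\beta-1/2}+t_0^{1-\theta}\big)n^\beta+t_0^{-1/2}v(n,t_0),
\]
with a constant that does not depend on $t_0$. For a small enough fixed $t_0$, the first term on the right can be absorbed. Hence $v(n,t_0)\gtrsim n^\beta$.

(2) Theorem \ref{thm:fun} and \eqref{eq:sym} give the upper bound. Part (1) then gives $R(n)\ge t_0v(n,t_0)\gtrsim n^\beta$, and \eqref{eq:sym} gives the lower bound. \qed

\subsection{Proofs of Theorem \ref{thm:sets} and Corollary \ref{cor:sets}}\label{sec:pfsets}

The lower bound in \eqref{eq:sauer} follows from $\Delta_n\ge2^{V_n}$. For the upper bound, let $\KK$ be the family of shattered subsets of the index set $[n]$. Pajor's lemma gives $\Delta_n\le|\KK|$. Apply Lemma \ref{lem:hardcore} and average over the sample:
\[
H(n)\le\sum_{m=1}^nv(m)\binom nm\int_0^1q^{m-1}(1-q)^{n-m}\dd q=\sum_{m=1}^n\frac{v(m)}m .
\]
Since $\sup_tt\,v(n,t)=w(n)=v(n)/2$, the bounds \eqref{eq:disc} follow from Theorem \ref{thm:fun} and \eqref{eq:sym}.

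The corollary is immediate from \eqref{eq:disc}, except for the claim that $\E D_n\asymp n^\beta$ forces $v(n)\gtrsim n^\beta$. In that case we already know that $v(m)\lesssim m^\beta$. Splitting the sum in \eqref{eq:disc} at $\theta n$ gives
\[
n^\beta\lesssim\sqrt n+\theta^{\beta-1/2}n^\beta+\theta^{-1/2}v(n).
\]
A small fixed $\theta$ completes the proof. \qed

\subsection{The example in Remark \ref{rmk:sharp}}\label{sec:example}

Let the sample space be a disjoint union of sets $\mathcal X_j$, $j\ge1$, of mass $2^{-j}$. Let $\mathcal X_j$ consist of $\lceil2^{j(1+\beta)/(1-\beta)}\rceil$ equally weighted copies of $\{1,2,\dots\}$, in each of which $k$ has mass proportional to $k^{-1/\beta}$. Let $d_j(n)$ be the expected number of distinct sample points in $\mathcal X_j$. Summing over $k$ and using $1/2<\beta<1$, we find, uniformly in $j$ and $n$,
\[
d_j(n)\asymp\sum_{x\in\mathcal X_j}\min\big\{nP(x),\sqrt{nP(x)}\big\}\asymp\min\{2^{-j}n,\,2^jn^\beta\}.
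\]
Let $\F'$ consist of the finitely supported functions with values in $\{0,\pm2^{-j}\}$ on $\mathcal X_j$. Let $\F''$ consist of those that are supported in a single $\mathcal X_j$. For both classes, $v(n,t)$ lies between the maximum and the sum of $d_j(n)$ over $\{j:2^{-j}\ge t\}$. These two quantities are comparable, and $\sup_tt\,v(n,t)\asymp n^\beta$.

Put $B_j=2^{-j}\sum_{x\in\mathcal X_j}|\sum_{i:X_i=x}\epsilon_i|$. Then $\E B_j\asymp\min\{4^{-j}n,n^\beta\}$, and $\operatorname{Var}B_j\lesssim4^{-j}n$ by the Efron--Stein inequality. Hence $R(n)=\sum_j\E B_j\asymp n^\beta\log n$ for $\F'$, while $R(n)=\E\sup_jB_j\asymp n^\beta$ for $\F''$.

\section{Proofs for Section \ref{sec:erm}}\label{sec:pf2}

\subsection{Proof of Theorem \ref{thm:erm}}

Fix $C_0$, and write $N_n(C)=n\Prob_n(C\triangle C_0)$. Replacing $C_0$ by $C$ lowers the residual sum of squares by
\[
G(C)=\sum_{i:X_i\in C\triangle C_0}Z_i .
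\]
In the image model, $Z_i=2(1-2\cdot\one_{C_0}(X_i))\xi_i-1$. In the edge model, $Z_i$ is $1$ if the label is flipped and $-1$ otherwise. In both models the $Z_i$ are i.i.d.\ and independent of the design, and their law does not depend on $C_0$. There are constants $\mu,b,p>0$ with
\begin{equation}\label{eq:Z}
\E Z_1=-\mu,\qquad\E e^{\lambda(Z_1+\mu)}\le e^{b\lambda^2}\quad(\lambda>0),\qquad\Prob(Z_1\ge1)=p .
\end{equation}
The estimator $\widehat C_n$ maximizes $G$.

\begin{lemma}\label{lem:offset}
Let $\widetilde C$ be any random member of $\CC$, and let $\lambda>0$. Whether or not $C_0\in\CC$,
\begin{gather}
\lambda\E G(\widetilde C)+(\lambda\mu-b\lambda^2)\E N_n(\widetilde C)\le H(n),\label{eq:offset}\\
n\E P(\widetilde C\triangle C_0)\le3\E N_n(\widetilde C)+4H(n).\label{eq:ratio}
\end{gather}
\end{lemma}
\begin{proof}
Given the design, $\exp\{\lambda G(C)+(\lambda\mu-b\lambda^2)N_n(C)\}$ has mean at most $1$ and depends only on the trace of $C$. Bound the maximum over traces by the sum, take logarithms and use Jensen's inequality. This gives \eqref{eq:offset}.

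The second bound is a shifted symmetrization (compare \cite{ZH}). Let $(X_i')$ be an independent copy of the design, and write $u_C=\one_{C\triangle C_0}$. Then
\[
\E\sup_C\big[nPu_C-3N_n(C)\big]\le\E\sup_C\sum_i\big[u_C(X_i')-3u_C(X_i)\big].
\]
Swap each pair $(X_i,X_i')$ independently with probability $1/2$. Given the double sample, the summands are independent, and each equals $0$, equals $-2$, or is uniform on $\{1,-3\}$. Since $(e^{1/2}+e^{-3/2})/2<1$, the exponential of half the sum has mean at most $1$. As before, the right side is at most $2H(2n)$. Numbers of traces are submultiplicative, so $H$ is subadditive and $H(2n)\le2H(n)$.
\end{proof}

Since $G(\widehat C_n)\ge G(C_0)=0$, inequality \eqref{eq:offset} with $\lambda=\mu/(2b)$ gives $\E N_n(\widehat C_n)\le4b\mu^{-2}H(n)$. Together with \eqref{eq:ratio} and \eqref{eq:sauer}, this proves \eqref{eq:risk}. Thus (2)$\Leftrightarrow$(3)$\Rightarrow$(1), and Corollary \ref{cor:sets} shows that (2) is equivalent to the last condition of the theorem when $\beta>1/2$.

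It remains to prove (1)$\Rightarrow$(2). Assume that $r_n\le K_0n^{\beta-1}$ for all $n$, with $K_0\ge1$. Write $d(C,C')=P(C\triangle C')$.

\smallskip\noindent\textbf{(Step 1: a bound on the metric entropy).} In both models, the Kullback--Leibler divergence between the laws of $n$ observations under $C$ and $C'$ equals $c_1n\,d(C,C')$ for a constant $c_1$. Let $0<\varepsilon\le1$, and let $C_1,\dots,C_M\in\CC$ have mutual distances in $[\varepsilon,4\varepsilon]$. Take $n=\lceil(4K_0/\varepsilon)^{1/(1-\beta)}\rceil$, so that $r_n\le\varepsilon/4$.

By Markov's inequality, the test that selects the $C_j$ closest to $\widehat C_n$ errs with probability at most $1/2$. Fano's inequality gives
\[
\log M\le8c_1n\varepsilon+2\log2\lesssim\varepsilon^{-\beta/(1-\beta)}.
\]
This bounds the logarithm of the number of $\varepsilon$-balls needed to cover a $2\varepsilon$-ball of $\CC$. Summing over dyadic radii, we obtain covers with centers in $\CC$ and
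\begin{equation}\label{eq:ent}
\log\mathcal N(\varepsilon,\CC,d)\lesssim\varepsilon^{-\beta/(1-\beta)},\qquad0<\varepsilon\le1 .
\end{equation}

\smallskip\noindent\textbf{(Step 2: choice of the true set).} Suppose that (2) fails. Then there are integers $m\ge4$ for which
\[
B:=\frac{v(m)}{m^\beta}=\max_{k\le m}\frac{v(k)}{k^\beta}
\]
is as large as we wish. No constant below depends on $m$ or $B$. By \eqref{eq:sauer},
\begin{equation}\label{eq:record}
H(m)\le B\sum_{k\le m}k^{\beta-1}\le v(m)/\beta .
\end{equation}
Let $\varepsilon=m^{\beta-1}$. By \eqref{eq:ent}, $\CC$ is covered by $\varepsilon$-balls $\mathscr B_1,\dots,\mathscr B_M$ with centers $C_j\in\CC$ and $\log M\lesssim m^\beta$. Put
\[
U_j=\max_{C\in\mathscr B_j}\#\{i\le m:X_i\in C\triangle C_j\}.
\]
On a shattered set of $V_m$ sample points, some $\mathscr B_j$ has at least $2^{V_m}/M$ traces. Each differs from the trace of $C_j$ in at most $U_j$ places, so
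\[
2^{V_m}/M\le\sum_{k\le U_j}\binom{V_m}k\le2^{U_j}(3/2)^{V_m}.
\]
Hence $\max_jU_j\ge V_m\log_2(4/3)-\log_2M$. By \eqref{eq:max}, there is a nonrandom index $j$ with
\begin{equation}\label{eq:U}
\E U_j\ge v(m)/5-2\log M .
\end{equation}
Take $C_0=C_j$, and take the sample size $n=\lceil2m/p\rceil$.

\smallskip\noindent\textbf{(Step 3: the ERM improves substantially on $C_0$).} By Chebyshev's inequality, with probability at least $1/2$ there are at least $m$ indices $i\le n$ with $Z_i\ge1$. On this event, let $I$ consist of the first $m$ of them. Let $C^*$ be the first member of $\mathscr B_j$, in a fixed enumeration, that maximizes $\#\{i\in I:X_i\in C\triangle C_0\}$.

Given $Z=(Z_i)$, the points $(X_i)_{i\in I}$ form an i.i.d.\ sample of size $m$, and the other design points are independent of $C^*$. Since $d(C^*,C_0)\le\varepsilon$,
\[
\E[G(C^*)\mid Z]\ge\E U_j-\varepsilon\sum_{i\le n}|Z_i| .
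\]
We have $G(\widehat C_n)\ge G(C^*)$ on this event and $G(\widehat C_n)\ge0$ off it. Both $\log M$ and $n\varepsilon$ are at most a constant times $m^\beta=v(m)/B$. So for large $B$, \eqref{eq:U} gives
\begin{equation}\label{eq:gain}
\E G(\widehat C_n)\ge\tfrac12\E U_j-n\varepsilon\E|Z_1|\ge v(m)/20 .
\end{equation}

\smallskip\noindent\textbf{(Step 4: such an improvement requires many errors).} By subadditivity and \eqref{eq:record}, $H(n)\le\lceil n/m\rceil H(m)\le K_1v(m)$ for a constant $K_1$. Use \eqref{eq:offset} with $\lambda=40K_1$. By \eqref{eq:gain},
\[
b\lambda^2\,\E N_n(\widehat C_n)\ge\lambda\E G(\widehat C_n)-H(n)\ge K_1v(m)=K_1Bm^\beta .
\]
On the other hand, $\E N_n(\widehat C_n)\le nr_n\le K_0n^\beta\lesssim m^\beta$. This bounds $B$ by a constant, which is a contradiction. \qed

\subsection{Proof of Corollary \ref{cor:opt}}

Let $\varepsilon=n^{-1/(1+\alpha)}$. The lower bound follows the argument of Yang and Barron \cite{YB}. For any finitely supported prior on $\CC$, comparison with the uniform mixture over an $\varepsilon$-cover bounds the mutual information between $C_0$ and the data by
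\[
\log\mathcal N(\varepsilon,\CC,d)+c_1n\varepsilon\lesssim\varepsilon^{-\alpha}.
\]
For a small fixed $c>0$, a maximal $c\varepsilon$-packing has log-cardinality at least four times this bound. Fano's inequality shows that the minimax risk is at least a constant times $\varepsilon$.

For the upper bound, let $\widetilde C$ be the least squares estimator over a smallest $\varepsilon$-cover. Comparison with the member closest to $C_0$ gives $\E G(\widetilde C)\ge-\mu n\varepsilon$. Apply Lemma \ref{lem:offset} to this finite class, for which $H(n)\lesssim\varepsilon^{-\alpha}$, with $\lambda=\mu/(2b)$. The risk is then at most a constant times $\varepsilon$.

The last assertion is Theorem \ref{thm:erm} with $\beta=\alpha/(1+\alpha)$. \qed

\subsection{Proof of Corollary \ref{cor:class}}

Let $Z_i=1$ if $Y_i\ne\one_{C_0}(X_i)$, and $Z_i=-1$ otherwise. Given the design, these variables are independent with means at most $-\mu$. By Hoeffding's lemma, the exponential bound in \eqref{eq:Z} holds conditionally with $b=1/2$. The proof of \eqref{eq:risk} used nothing else about the noise. The implication (1)$\Rightarrow$(2) holds because the family of laws includes the edge model with flipping probability $(1-\mu)/2$. \qed

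\appendix
\section{Standard tools}

\subsection{Pajor's lemma}
A set of $k$ distinct vectors in $\{0,1\}^J$ shatters at least $k$ subsets of $J$, counting the empty set \cite{Paj}.

\subsection{The Dudley and Sudakov inequalities}
For finite $T\subset\R^n$ with the Euclidean metric,
\[
\sup_{r>0}r\sqrt{\log\mathcal N(r,T)}\lesssim\E\sup_{f\in T}\sum_ig_if_i\lesssim\int_0^\infty\sqrt{\log\mathcal N(r,T)}\dd r ;
\]
see \cite[Chapter 13]{BLM}.

\subsection{Symmetrization}
For any $f_1\in\F$, the symmetrization inequalities \cite[Lemmas 2.3.1 and 2.3.6]{VW} and the triangle inequality give
\begin{equation}\label{eq:sym}
\frac{R(n)}{2\sqrt n}-\frac12\sup_{f\in\F}|Pf|\le\E\sup_{f\in\F}|\G_n(f)|\le\frac{4R(n)}{\sqrt n}+2\|f_1\|_{L_2(P)} .
\end{equation}

\subsection{Maxima of counts}
Let $U=\sup_A\sum_i\one_A(\zeta_i)$, where the $\zeta_i$ are independent and $A$ runs over a countable family of sets. Then $U$ is self-bounding, so $\log\E e^U\le(e-1)\E U$ by \cite[Theorem 6.12]{BLM}. For any $M$ variables of this form, Jensen's inequality gives
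\begin{equation}\label{eq:max}
\E\max_{j\le M}U_j\le\log M+(e-1)\max_{j\le M}\E U_j .
\end{equation}

\begin{thebibliography}{AHMW26}

\bibitem[AHHM21]{AHHM} N. Alon, S. Hanneke, R. Holzman and S. Moran, \emph{A theory of PAC learnability of partial concept classes}, Proc. 62nd IEEE Symposium on Foundations of Computer Science, 2021.

\bibitem[AHMW26]{AHMW} N. Alon, S. Hanneke, S. Moran and T. Waknine, \emph{Uniform convergence at optimal rate and scale}, arXiv:2610.24336 (2026).

\bibitem[BLM13]{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem[BM93]{BM} L. Birg\'e and P. Massart, \emph{Rates of convergence for minimum contrast estimators}, Probab. Theory Related Fields \textbf{97} (1993), 113--150.

\bibitem[DJPR17]{DJPR} E. Davies, M. Jenssen, W. Perkins and B. Roberts, \emph{Independent sets, matchings, and occupancy fractions}, J. Lond. Math. Soc. \textbf{96} (2017), 47--66.

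\bibitem[Dud82]{Dud} R. M. Dudley, \emph{Empirical and Poisson processes on classes of sets or functions too large for central limit theorems}, Z. Wahrsch. Verw. Gebiete \textbf{61} (1982), 355--368.

\bibitem[GZ84]{GZ} E. Gin\'e and J. Zinn, \emph{Some limit theorems for empirical processes}, Ann. Probab. \textbf{12} (1984), 929--989.

\bibitem[Han21]{Han} Q. Han, \emph{Set structured global empirical risk minimizers are rate optimal in general dimensions}, Ann. Statist. \textbf{49} (2021), 2642--2671.

\bibitem[KDR19]{KDR} G. Kur, Y. Dagan and A. Rakhlin, \emph{Optimality of maximum likelihood for log-concave density estimation and bounded convex regression}, arXiv:1903.05315 (2019).

\bibitem[KR21]{KR} G. Kur and A. Rakhlin, \emph{On the minimal error of empirical risk minimization}, arXiv:2102.12066 (2021).

\bibitem[MV03]{MV} S. Mendelson and R. Vershynin, \emph{Entropy and the combinatorial dimension}, Invent. Math. \textbf{152} (2003), 37--55.

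\bibitem[Oss87]{Oss} M. Ossiander, \emph{A central limit theorem under metric entropy with $L_2$ bracketing}, Ann. Probab. \textbf{15} (1987), 897--919.

\bibitem[Paj85]{Paj} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Hermann, Paris, 1985.

\bibitem[RV06]{RV} M. Rudelson and R. Vershynin, \emph{Combinatorics of random processes and sections of convex bodies}, Ann. of Math. (2) \textbf{164} (2006), 603--648.

\bibitem[SST26]{SST} \emph{Shattering, stars, and thresholds}, preprint, arXiv:2612.37345 (2026).

\bibitem[Ste78]{Ste} J. M. Steele, \emph{Empirical discrepancies and subadditive processes}, Ann. Probab. \textbf{6} (1978), 118--127.

\bibitem[Tal88]{Tal88} M. Talagrand, \emph{Donsker classes of sets}, Probab. Theory Related Fields \textbf{78} (1988), 169--191.

\bibitem[Tal03]{Tal03} M. Talagrand, \emph{Vapnik--Chervonenkis type conditions and uniform Donsker classes of functions}, Ann. Probab. \textbf{31} (2003), 1565--1582.

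\bibitem[VC71]{VC} V. N. Vapnik and A. Ya. Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. \textbf{16} (1971), 264--280.

\bibitem[vdVW96]{VW} A. W. van der Vaart and J. A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

\bibitem[vH13]{vH} R. van Handel, \emph{The universal Glivenko--Cantelli property}, Probab. Theory Related Fields \textbf{155} (2013), 911--934.

\bibitem[YB99]{YB} Y. Yang and A. Barron, \emph{Information-theoretic determination of minimax rates of convergence}, Ann. Statist. \textbf{27} (1999), 1564--1599.

\bibitem[ZH18]{ZH} N. Zhivotovskiy and S. Hanneke, \emph{Localization of VC classes: beyond local Rademacher complexities}, Theoret. Comput. Sci. \textbf{742} (2018), 27--49.

\bibitem[Zou26]{Zou} L.-Y. Zou, \emph{The optimal sample complexity of agnostic PAC learning for partial concept classes}, arXiv:2611.27946 (2026).

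\end{thebibliography}

\end{document}
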